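\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sy}{\operatorname{Sym}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Span}[1]{\langle #1\rangle}

\begin{document}
\title{The Maximum Waring Rank\\ of Quartic Surfaces and of Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest Waring rank of a form of given degree in a given number of variables is known in very few cases. We settle two more: it is twelve for quartics in four variables, and nine for cubics in five variables. An explicit quartic of rank twelve is $uv(xu+yv)$. Both upper bounds are obtained by moving a decomposition of a polar until the remainder, which involves one variable fewer, is not of maximum rank. We also show that quartics of rank greater than the generic one exist in five and in six variables.\\
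Keywords: Waring rank, symmetric tensor, apolarity, quartic surface, cubic threefold.\\
MSC 2020: 14N07, 15A69, 14N05.
\end{abstract}

\section{Introduction}

The \emph{Waring rank} $\rk f$ of a complex form $f$ of degree $d$ is the least $r$ such that
\[
f=l_1^d+\cdots+l_r^d
\]
for some linear forms $l_i$. The rank of a general form is given by the Alexander--Hirschowitz theorem \cite{AH}. Special forms may have larger rank, and the \emph{little Waring problem} asks for the maximum $\rk(n,d)$ over all forms of degree $d$ in $n$ variables. Apart from quadrics and binary forms, we know of only four exact values in the literature. Two are classical: $\rk(3,3)=5$ and $\rk(4,3)=7$ (see \cite[\S\S96--97]{S}). The others are $\rk(3,4)=7$ (see \cite{K}, \cite{D1}) and $\rk(3,5)=10$ (see \cite{D2}, \cite{BuT}). In particular, Segre's result of 1942 on cubic surfaces is the only one in more than three variables.

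The next cases with $n\ge4$ are quartic surfaces and cubic threefolds, whose generic ranks are $10$ and $8$. General upper bounds were given in \cite{BBS}, \cite{J}, \cite{BD} and \cite{BT}. For quartic surfaces, \cite[Table~2]{BuT} records $10\le\rk(4,4)\le17$, the upper bound being taken from \cite{BD}. For cubic threefolds, \cite{BB} provides a form of rank $9$, while the bound of \cite{J} is $14$. We refer to \cite{D4} for a later account of methods and bounds. Asymptotic results, such as those of \cite{D3} on ternary forms and of \cite{BM} on three-way tensors, do not decide these cases.

Here we prove that
\[
\rk(4,4)=12\qquad\text{and}\qquad\rk(5,3)=9\;.
\]
The inequality $\rk(4,4)\ge12$ is given by Example~\ref{Twelve}. Together with Example~\ref{Higher}, it answers positively, for quartics in four, five and six variables, the question of \cite{BuT} whether the maximum rank exceeds the generic one. The upper bounds occupy Sections~\ref{Quartics} and~\ref{Cubics}.

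The basic step is the one used in \cite{BBS} and \cite{J}: a decomposition of a derivative of $f$ that avoids a certain hyperplane can be integrated, and what is left of $f$ lives on that hyperplane. As in \cite{D1} and \cite{BD}, we save a summand by varying the way $f$ is split. We control this variation by a first order computation, since the remainders of maximum rank turn out to be annihilated by the square of a linear form. For most quartics, the decompositions move on a twisted cubic apolar to a general polar of $f$. For cubics they are the diagonalizations of a polar quadric of rank three. The forms that escape these constructions are special enough to be treated directly.

\section{Preparation}

We work over $\C$. The space of linear forms is denoted by $V$, and $S_d:=\Sy^dV$. The ring $\Sy^\bullet V^\ast$ is both the coordinate ring of $\Ps V$ and the ring of differential operators with constant coefficients; its action on forms is written as a product. For $\alpha\in V^\ast$ we call $\alpha f$ a \emph{polar} of $f$. The hypersurface $f=0$ lies in $\Ps V^\ast$, and it is singular at $[\beta]$ if and only if $\beta^{d-1}f=0$. The hyperplanes determined by $\alpha\in V^\ast$ and $z\in V$ are $\alpha^\perp\subset V$ and $z^\perp\subset V^\ast$.

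A form is \emph{concise} if no nonzero $\alpha\in V^\ast$ annihilates it, and \emph{binary} if it can be written in at most two variables. Zero counts as a power of a linear form. A subscheme of $\Ps V$ is \emph{apolar} to $f$ if its ideal annihilates $f$. By the apolarity lemma \cite[Lemma~1.15]{IK}, a finite set is apolar to $f$ if and only if $f$ is a linear combination of the corresponding powers. We shall use the following known facts.

\begin{itemize}
\item[(A)] The annihilator of a nonzero form of degree $d$ in two variables is generated by coprime forms of degrees $b\le d+2-b$; the number $b$ is its \emph{length} \cite[Theorem~1.44]{IK}. Hence there are decompositions with at most $d+2-b$ summands that avoid any given finite set (cf.\ \cite[Proposition~3.1]{BD}). For $d\ge3$ the rank is at most $d$, with equality only for $u^{d-1}v$, where $u,v$ are independent \cite{CS}. Forms of degree $d$ apolar to a rational normal curve of degree $e$ correspond to binary forms of degree $de$.
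\item[(B)] We have $\rk(3,3)=5$, and rank five occurs only for a smooth conic together with a tangent line \cite[\S8]{LT}. Moreover, $\rk(3,4)=7$ \cite{K}, \cite{D1} and $\rk(4,3)=7$ \cite[\S97]{S}.
\item[(C)] Every cubic in four variables has an apolar zero-dimensional scheme of length at most five. Indeed, its border rank is at most five and equals its smoothable rank \cite{BB}.
\item[(D)] The Hessian determinant of a concise form in at most four variables is not identically zero \cite{GN}.
\end{itemize}

If $f\in S_d$ and $\alpha f=\sum_il_i^{d-1}$ with $\alpha(l_i)\ne0$ for all $i$, then
\begin{equation}\label{Int}
f-\sum_i\frac{l_i^d}{d\,\alpha(l_i)}\ \in\ \Sy^d\alpha^\perp\;,
\end{equation}
because $\alpha$ annihilates this form. We call it the \emph{remainder}.

We shall often have auxiliary objects, subject to algebraic conditions, that exist for general values of some parameters. By generic smoothness, they can be chosen holomorphically on a small open set of parameters. This choice will be understood, and a prime will denote the derivative in an arbitrary direction.

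\begin{lemma}\label{Var}
If $\gamma\in V^\ast$ and $h\in S_d$ vary in such a way that $\gamma^2h=0$, then $\gamma^3h'=0$.
\end{lemma}
\begin{proof}
Apply $\gamma$ to $2\gamma\gamma'h+\gamma^2h'=0$.
\end{proof}

Ternary quartics of rank seven were classified in Kleppe's thesis \cite{K}. We need just one property of them, for which we give a direct proof.

\begin{lemma}\label{Ternary}
Let $\dim V=3$ and $h\in S_4$. If $\gamma^2h\ne0$ for all nonzero $\gamma\in V^\ast$, then $\rk h\le6$.
\end{lemma}
\begin{proof}
Suppose that a smooth conic is apolar to $h$, and let $b$ be the length of the corresponding binary octic. If $b\ge4$, then $\rk h\le10-b\le6$. If $b\le3$, then $h$ is apolar to a subscheme of the conic of length at most three. That scheme is reduced, for otherwise it would lie on a double line. Thus $\rk h\le3$.

Suppose that a pair of distinct lines is apolar to $h$. Then $h=b_1(o,u)+b_2(o,v)$ in a suitable basis $o,u,v$. Neither $b_i$ is divisible by $o^3$, since $\partial_u^2h$ and $\partial_v^2h$ are nonzero. Hence, for general $t$, the forms $b_1+to^4$ and $b_2-to^4$ have no triple root, and $\rk h\le3+3$.

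We are left with the case where no conic is apolar to $h$. For each $p\in V$ there is then a unique $\Theta_p\in\Sy^2V^\ast$ with $\Theta_ph=p^2$. The function $\omega(p,o):=\Theta_p(o)=\frac12\Theta_p\Theta_oh$ is a nondegenerate symmetric bilinear form in $p^2,o^2$, and it determines $h$. We may assume that $h$ is not the square of a quadric, because of the classical identity
\[
6\phi^2(x^2+y^2+z^2)^2=\sum_\pm\left((x\pm\phi y)^4+(y\pm\phi z)^4+(z\pm\phi x)^4\right),\qquad\phi^2=\phi+1\;.
\]
This assumption has two consequences.

First, $\Theta_p(p)\ne0$ for general $p$. Otherwise $\omega(p,o)=\theta(p\wedge o)$ for a quadratic form $\theta$ on $\bigwedge^2V$. In suitable coordinates $\omega=\sum_{i<j}\theta_{ij}(p_io_j-p_jo_i)^2$, and the nondegeneracy of $\omega$ gives $\theta_{ij}\ne0$. Then $\omega$, hence $h$, is invariant under a conjugate of $\mathrm{SO}_3$, so that $h$ is a square.

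Second, $\Theta_o$ is a double line for only finitely many $[o]$. Otherwise $\mu^2h=o^2$ along a family in which $[o]$ and $[\mu]$ move. Then $\mu\mu'h=oo'$, and applying $\mu$ we get $2\mu'(o)o=\mu(o)o'+\mu(o')o$. Thus $\mu(o)=0$ and $\mu^3h=0$. So $h$ is singular along a curve and, not being a square, it is of the form $u^2q$. Any nonzero $\gamma\in u^\perp$ with $\gamma^2q=0$ contradicts the hypothesis.

Now take a general $p$ and set $h_p:=h-p^4/(12\Theta_p(p))$. The only conic apolar to $h_p$ is $\Theta_p$, and it suffices to show that $\rk h_p\le5$. If $\Theta_p$ is smooth, the corresponding binary octic has length five, and (A) applies.

Assume instead that $\Theta_p$ is singular at $o=o(p)$. Differentiating $\omega(p,o(p))=0$, we see that $\Theta_o$ is singular at $p$. If $[p]\mapsto[o]$ had fibres of positive dimension, $\Theta_o$ would be one of the finitely many double lines, and these do not pass through a general $p$. Hence $o$ is general too. So $\Theta_p$ and $\Theta_o$ are pairs of distinct lines with vertices $o$ and $p$, and $\Theta_o(o)\ne0$. Write $h_p=b_1+b_2$ along the lines of $\Theta_p$. From $\Theta_oh_p=o^2$ we get $\Theta_ob_i\in\Span{o^2}$. Subtracting multiples of $o^4$, we can write $h_p=b_1+b_2+to^4$ with $\Theta_ob_i=0$. Since $p$ lies on neither line of $\Theta_p$, the conic $\Theta_o$ cuts each of them in two distinct points. Therefore $\rk h_p\le2+2+1$.
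\end{proof}

\section{Quartics of rank above the generic one}

Let $f=\sum_{i=1}^rl_i^4$. Suppose that the points $[l_i]$ impose $e$ conditions on quadrics, and that the second derivatives of $f$ span a space of dimension $c$. The vectors $(\Theta(l_1),\ldots,\Theta(l_r))$, with $\Theta\in\Sy^2V^\ast$, form a subspace $E\subseteq\C^r$ of dimension $e$. Since $\Theta_1\Theta_2f=24\sum_i\Theta_1(l_i)\Theta_2(l_i)$, the standard bilinear form has rank $c$ on $E$. Its radical is contained in $E^\perp$, whence Sylvester's inequality
\begin{equation}\label{Syl}
r\ge2e-c\;.
\end{equation}

We combine it with \cite[Proposition~3]{BuT}, which goes back to \cite{DT}. In the case we need, it says that if $\beta H=0$, then a finite set apolar to $H$ and disjoint from the hyperplane $\beta=0$ has at least $\dim\left(\Sy^\bullet V^\ast\cdot H\right)$ points.

\begin{example}\label{Twelve}
The quartic $f=uv(xu+yv)$ has rank at least $12$.

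Indeed, $c=6$, and the quadrics that annihilate $f$ are spanned by
\[
\partial_x^2,\quad\partial_x\partial_y,\quad\partial_y^2,\quad\partial_x\partial_u-\partial_y\partial_v\;.
\]
Consider any decomposition $f=\sum_{i=1}^r l_i^4$. If $e\ge9$, then $r\ge12$ by \eqref{Syl}. Otherwise the points lie on a pencil of quadrics, all of which annihilate $f$. Some member of the pencil is then a product $\beta_1\beta_2$ with nonzero $\beta_1,\beta_2\in\Span{\partial_x,\partial_y}$. The sets $Z_j:=\{[l_i]:\beta_j(l_i)\ne0\}$ are disjoint, and $Z_j$ is apolar to $H_j:=\beta_jf$. We have $\beta_jH_j=0$. Since $H_j$ is a nonzero binary cubic divisible by $uv$, its derivatives of all orders span a space of dimension $1+2+2+1$. Hence $r\ge|Z_1|+|Z_2|\ge12$.
\end{example}

\begin{example}\label{Higher}
Let $\dim V=n$ and $f=xH+K$, where $H$ is a concise cubic and $K$ a general quartic in the other $n-1$ variables. Let $N$ be the space of quadratic operators in those variables that annihilate $H$. The form $(\Theta_1,\Theta_2)\mapsto\Theta_1\Theta_2K$ is nondegenerate on $N$, since this holds when $K$ is a sum of $\dim N$ general powers.

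If $a\partial_x^2+\lambda\partial_x+\Theta$ annihilates $f$, with $\lambda,\Theta$ free of $\partial_x$, then $\Theta\in N$ and $\lambda H+\Theta K=0$. Applying the elements of $N$ gives $\Theta=0$, and then $\lambda=0$. Thus $c=\binom{n+1}2-1$. Moreover, no quadric contains the points of a decomposition, because $\partial_xf\ne0$. By \eqref{Syl}, $\rk f\ge\binom{n+1}2+1$. For $n=5,6$ we get $16$ and $22$, whereas the generic ranks are $15$ and $21$.
\end{example}

\section{Maximum Rank for Quartic Surfaces}\label{Quartics}

Throughout this section $\dim V=4$, and we aim at the bound $\rk f\le12$ for $f\in S_4$. The argument depends on the type of a general polar of $f$, so we begin with cubic surfaces.

\begin{definition}
A \emph{unode} of a cubic $g$, in any number of variables, is a point $[\beta]\in\Ps V^\ast$ such that $\beta^2g=0$ and $\beta g$ is a square (possibly zero). A \emph{special point} of $g$ is either a unode, or a point $[\beta]$ such that $\beta^2g=0$, the quadric $\beta g$ has rank two, and $g$ is congruent to a cube modulo one of the two linear factors of $\beta g$.
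\end{definition}

The last part of the following proof is an instance of the theory of schemes in linearly general position \cite{EH}.

\begin{lemma}\label{Types}
If $g\in S_3$ has no special points, then one of the following holds:
\begin{itemize}
\item[\rm(i)] $g$ is the sum of the cubes of four independent linear forms;
\item[\rm(ii)] $g=y^3+h$, where $V=\Span y\oplus U$, $h\in\Sy^3U$, and the conics of $\Ps U$ apolar to $h$ form a net without base points;
\item[\rm(iii)] $g$ is apolar to a subscheme $\Gamma$ of length five of a twisted cubic, and to no scheme of smaller length.
\end{itemize}
\end{lemma}
\begin{proof}
Having no unodes, $g$ is concise. Suppose first that some nonzero polar $\gamma g$ is a square $y^2$. Then $\gamma(y)\ne0$, and after rescaling $y$ we get $g=y^3+h$, with $h$ concise in $U:=\gamma^\perp$. The net of conics apolar to $h$ is the orthogonal of the space of its polars. So, if the net has a base point $[p]$, then $p^2$ is a polar of $h$. As before, $h=p^3+b$ with $b$ binary in the two remaining variables. A multiple root of $b$ would give a unode of $g$, hence (i) holds. If there is no base point, (ii) holds.

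Suppose now that every nonzero polar has rank at least two. Let $\Gamma$ be any apolar scheme of length at most five, which exists by (C), and let $A$ be its algebra of functions. Trivializing $\mathcal O_\Gamma(1)$, we identify $V^\ast$ with a subspace of $A$. There is $\psi\in A^\ast$ such that
\begin{equation}\label{Psi}
\beta_1\beta_2\beta_3\,g=\psi(\beta_1\beta_2\beta_3)\qquad\text{for all }\beta_1,\beta_2,\beta_3\in V^\ast\;.
\end{equation}
In particular $\rk(\beta g)\le\dim\beta A$. Every nonzero ideal of $A$ contains an ideal of dimension one, so $V^\ast$ contains no nonzero ideal. Hence $\dim A=5$, and $V^\ast=\ker\varphi$ for a functional $\varphi$ such that $(a,b)\mapsto\varphi(ab)$ is nondegenerate. Thus $A$ is Gorenstein.

Assume that some local factor of $A$, supported at $[u]$ and with maximal ideal $\mathfrak m$, has $\dim\mathfrak m/\mathfrak m^2\ge2$. In that factor the annihilator of $\mathfrak m^2$ is contained in $\mathfrak m$ and, by duality, has dimension at least three. It meets $V^\ast$ in a subspace $N\subseteq u^\perp$ of dimension at least two. By \eqref{Psi}, $u$ divides $\beta g$ for all $\beta\in N$. Hence $N$ annihilates the ternary cubic $g$ modulo $u$, which is therefore a cube. For $\beta\in N$, the element $\beta^2\in A$ belongs to the one-dimensional socle of the local factor, so it vanishes for some nonzero $\beta\in N$. This gives a special point, contrary to the hypothesis.

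It follows that $A\cong\C[t]/(P)$ with $\deg P=5$. The coefficient of $t^4$ is another functional that gives a nondegenerate pairing, so it differs from $\varphi$ by a unit of $A$. After a change of trivialization $V^\ast=\Span{1,t,t^2,t^3}$, which means that $\Gamma$ lies on a twisted cubic.
\end{proof}

In the first two cases, five summands suffice for the polar, and there is no need to improve the remainder.

\begin{proposition}\label{Split}
Let $f\in S_4$ be concise. If its general polar is of type {\rm(i)} or {\rm(ii)}, then $\rk f\le12$.
\end{proposition}
\begin{proof}
Let $\alpha$ vary in an open set, and write $\alpha f=y^3+h$ with $V=\Span y\oplus U$ and $h\in\Sy^3U$. We claim that $\alpha(y)$ is not identically zero. Define $\gamma\in V^\ast$ by $\gamma(y)=1$ and $\gamma(U)=0$. We have $\alpha'f=3y^2y'+h'$, and $\gamma^2h'=0$ because $h'\in V\cdot\Sy^2U$. Computing $\alpha\alpha'\gamma^2f$ in two ways, we get
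\[
\alpha'(y)=\alpha(y')+2\gamma(y')\alpha(y)\;.
\]
If $\alpha(y)$ vanished identically, we would also have $\alpha'(y)=-\alpha(y')$. Then $\alpha'(y)=0$ for all $\alpha'\in V^\ast$, which is absurd.

In case (i) the claim applies to each of the four cubes, and \eqref{Int} gives $\rk f\le4+7$. In case (ii), by (D) we can choose $\alpha$ such that $\alpha(y)\ne0$ and $\alpha^2f$ has rank four. Then $U\ne\alpha^\perp$. Two general conics of the net meet in four distinct points outside the line $\alpha=0$ of $\Ps U$. Together with $[y]$, they give a decomposition of $\alpha f$ to which \eqref{Int} applies. Hence $\rk f\le5+7$.
\end{proof}

In the third case we spend six summands on the polar, and recover one from the remainder.

\begin{proposition}\label{Twisted}
Let $f\in S_4$. If $\alpha f$ is of type {\rm(iii)} and $\alpha^2f$ has rank four for some $\alpha\in V^\ast$, then $\rk f\le12$.
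\end{proposition}
\begin{proof}
Let $\Pi:=\Ps\alpha^\perp$. From \eqref{Psi}, with $g=\alpha f$, we get $4\le\dim\alpha A$. So $\Gamma\cap\Pi$ has length at most one.

We first check that some twisted cubic $C\supset\Gamma$ is transversal to $\Pi$. The normal bundle $N_C$ of a twisted cubic is $\mathcal O_{\Ps^1}(5)^{\oplus2}$, so $N_C(-\Gamma)$ is trivial. Hence the twisted cubics through $\Gamma$ form a smooth family with tangent space $H^0(N_C(-\Gamma))$, and this space maps isomorphically onto every fibre of $N_C(-\Gamma)$. Away from $\Gamma$, the map from the universal curve to $\Ps V$ is therefore \'etale, and generic smoothness gives transversality there for a general $C$. At a reduced point of $\Gamma$, the same isomorphism shows that the tangent direction of $C$ moves freely. At a nonreduced point of $\Gamma$ lying on $\Pi$, transversality follows from the bound on the length of $\Gamma\cap\Pi$.

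Let then $C\cap\Pi=\{[p_1],[p_2],[p_3]\}$; the $p_i$ form a basis of $\alpha^\perp$. Identify $C$ with $\Ps^1$ and set $R_k:=H^0(\mathcal O_{\Ps^1}(k))$. Forms of degree $d$ apolar to $C$ are identified with functionals on $R_{3d}$. The operator $\alpha$ acts on them as contraction with a cubic $a_1a_2a_3$, where $a_i\in R_1$ vanishes at $[p_i]$. The functional $G\in R_9^\ast$ given by $\alpha f$ has length five. By (A), the sextics that annihilate $G$ form a net $M\subset R_6$ without base points, and $M\cdot R_4=R_{10}$.

A general $P\in M$ has six distinct roots outside $\Pi$, which give a decomposition of $\alpha f$. Integrating it as in \eqref{Int}, we get a sum $F_P\in R_{12}^\ast$ of six fourth powers, with
\[
a_1a_2a_3F_P=G\;,\qquad PF_P=0\;.
\]
By the first equation, $F_P=F+\sum_it_i(P)p_i^4$ for a fixed $F$ and some rational functions $t_i$. None of the $t_i$ is constant. Indeed, if $t_3$ were constant, then $a_1a_2F_P$ would not depend on $P$. By the second equation it would vanish on $M\cdot R_4=R_{10}$, and $G$ would be zero.

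Suppose that for general $P$ the remainder $f-F_P\in\Sy^4\alpha^\perp$ is annihilated by $\gamma^2$, for some nonzero $\gamma\in(\alpha^\perp)^\ast$. Lemma~\ref{Var} gives $\sum_it_i'\,\gamma(p_i)^3p_i=0$ for every direction of differentiation. Hence $\gamma(p_i)=0$ for all $i$, a contradiction. By Lemma~\ref{Ternary}, some remainder has rank at most six, and $\rk f\le6+6$.
\end{proof}

It remains to deal with quartics whose general polar has a special point. The next statement covers the case in which that point does not move.

\begin{lemma}\label{Fixed}
Let $f\in S_4$. If $\beta^2f=0$ and $\beta f$ is binary for some nonzero $\beta\in V^\ast$, then $\rk f\le12$.
\end{lemma}
\begin{proof}
Set $W:=\beta^\perp$ and write $f=xH+K$, with $\beta(x)=1$, $K\in\Sy^4W$ and $H\in\Sy^3\Lambda$ for a two-dimensional $\Lambda\subset W$. If $H$ is a cube, then $\rk f\le4+7$.

Otherwise the annihilator of $H$ in $\Sy^\bullet\Lambda^\ast$ is generated by coprime forms $\Theta_2,\Theta_3$ of degrees two and three. For general $s,t$, the plane curves $\Theta_2=s\beta^2$ and $\Theta_3=t\beta^3$ meet in six distinct points, and both are apolar to $xH$. Hence $\rk(xH)\le6$, and likewise $\rk((x+w)H)\le6$ for all $w\in W$. Since $f=(x+w)H+(K-wH)$, by Lemma~\ref{Ternary} we may assume that
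\[
\gamma^2(K-wH)=0
\]
for every $w\in W$ and some nonzero $\gamma\in W^\ast$ depending on $w$. Lemma~\ref{Var} gives $w'\gamma^3H+3\gamma(w')\gamma^2H=0$ for all $w'\in W$. Taking first $w'\in\gamma^\perp$, we deduce that $\gamma^2H=0$.

Suppose that $\gamma$ vanishes on $\Lambda$ for some $w$. Then $\gamma^2K=0$, so that $f=xH+yH_1+K_1$, where $x,y$ complete a basis of $\Lambda$ and $H_1,K_1\in\Sy^\bullet\Lambda$. If a nontrivial linear combination of $H$ and $H_1$ is a cube, we are back in the first case, with a new $\beta\in\Span{\partial_x,\partial_y}$. If not, $H$ and $H_1$ span a line of $\Ps\Sy^3\Lambda$ that misses the curve of cubes. A general plane through this line is spanned by three distinct cubes $p_1^3,p_2^3,p_3^3$. Since $\sum_ip_i^3\Lambda=\Sy^4\Lambda$, we get $f\in\sum_ip_i^3V$, and $\rk f\le3\cdot4$.

Suppose now that $\gamma$ does not vanish on $\Lambda$. Then $H=z^2v$ with $\gamma(z)=0$ and $\gamma(v)\ne0$, and $\gamma^2K=2\gamma(w)\gamma(v)z^2$. This equation shows that $[\gamma]$ moves with $w$. Hence $\gamma^2K\in\Span{z^2}$ for all $\gamma\in W^\ast$ vanishing on $z$, which means that $z^2$ divides $K$. So $f=z^2q$. The quadric $q$ is a sum of four squares and $\rk(z^2l^2)\le3$ for all $l\in V$, whence $\rk f\le4\cdot3$.
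\end{proof}

When the special point moves, we shall be led to squares of quadrics. These have rank at most eleven, as is well known (see \cite{R}). Explicitly,
\begin{equation}\label{Eleven}
12\left(x_1^2+x_2^2+x_3^2+2s^2\right)^2=\sum_{\pm,\pm}(x_1\pm x_2\pm x_3)^4+4\sum_{i,\pm}(s\pm x_i)^4+24s^4\;.
\end{equation}

\begin{proposition}\label{Moving}
If the general polar of $f\in S_4$ has a special point, then $\rk f\le12$.
\end{proposition}
\begin{proof}
We may assume that $f$ is not a square and that Lemma~\ref{Fixed} does not apply. That lemma does apply to every form $u^2q$, with $\beta\in u^\perp$ such that $\beta^2q=0$. Hence the surface $f=0$ is reduced. By \eqref{Eleven}, it suffices to show that $f=Q^2+y^4$ for some $Q\in S_2$ and $y\in V$.

Take an irreducible variety $I$ of pairs $([\alpha],[\beta])$, with $[\beta]$ special for $\alpha f$, that dominates the first factor. Let $B$ be the closure of its image in the second factor. By Bertini's theorem, $B$ is contained in the singular locus of $f$, so $\dim B\le1$. If $B$ is a point, then $\beta^2f=0$ and all polars of the ternary cubic $\beta f$ have rank at most two. By (D), $\beta f$ is binary, which we have excluded.

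So $B$ is a curve; let $\beta$ move along it. If $\beta^2f=0$ identically, then $\beta f$ is annihilated by $\beta$ and $\beta'$, and is again binary. Hence $\beta^2f\ne0$ for general $\beta$. The fibre of $I$ over $[\beta]$ has dimension at least two, and it lies in the kernel of the quadric $\beta^2f$. Therefore $\beta^2f=z^2$, and the fibre is dense in $\Ps z^\perp$. As these planes sweep out a dense subset of $\Ps V^\ast$, the forms $z$ and $z'$ are independent. From $\beta^3f=0$, $\beta^2f=z^2$ and their derivatives, we get
\[
\beta,\beta'\in z^\perp,\qquad\beta c=z^2,\qquad\beta'c=zz',\qquad\text{where }c:=\beta f\;.
\]
Moreover $\rk(\alpha c)\le2$ for all $\alpha\in z^\perp$.

We claim that \emph{$z$ divides $c$}. Suppose not, and choose a complement $V_0$ of $\Span z$ that contains $z'$. For general $\alpha\in z^\perp$ we have $\alpha c\equiv q+zm$ modulo $z^2$, with $0\ne q\in\Sy^2V_0$ and $m\in V_0$. All the quadrics $q+z(m+tz')+sz^2$ have rank at most two. Completing the square, $q-(m+tz')^2/(4s)$ has rank at most one for all $t$ and all $s\ne0$. This forces $q\in\Span{z'^2}$ and $m\in\Span{z'}$. So $\alpha c\in\Sy^2\Span{z,z'}$ for all $\alpha\in z^\perp$, and $c$ is congruent modulo $z$ to a nonzero multiple of $z'^3$. Then $\beta'c=zz'$ implies $\beta'(z')=0$. Consequently
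\[
\alpha(z')z=\alpha\beta'c=\beta'(\alpha c)=0\qquad\text{for all }\alpha\in z^\perp\;,
\]
contrary to the independence of $z$ and $z'$. The claim is proved.

Next we show that \emph{$B$ is a line or a conic}. Take $x\in V$ with $\beta(x)=1$. By the claim, $2f=(xz+q)^2+k$ for some $q\in\Sy^2\beta^\perp$ and $k\in\Sy^4\beta^\perp$. Hence a general plane section of the surface, which is a reduced quartic curve, has $\deg B$ double points with $\delta$-invariant at least two. The $\delta$-invariants of a reduced plane quartic with $j$ components add up to at most $j+2$. Thus $\deg B\ge3$ would require four lines, whose double points are nodes.

Suppose that $B$ is a conic $y=Q=0$. Being singular along this complete intersection, $f$ belongs to $(y,Q)^2$. It is not divisible by $y$, for otherwise $z$ would always be proportional to $y$. Completing the square and renaming $Q$, we get $f=Q^2+y^2q$. For $[\beta]\in B$,
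\[
z^2=\beta^2f=2(\beta Q)^2+(\beta^2q)\,y^2\;,
\]
and $\beta Q\notin\Span y$ because $B$ is smooth. Hence $q$ vanishes on $B$, and $z$ is proportional to $\beta Q$. Completing the square once more, $f=Q^2+y^3l$ with $l\in V$. Now $z$ divides $\beta f=2Q\cdot\beta Q+\beta(l)y^3$, so $l$ vanishes on $B$. Thus $l\in\Span y$, as required.

Finally, suppose that $B$ is a line $u=v=0$, and complete $u,v$ to a basis with $x_1,x_2$. For $\beta=a\partial_{x_1}+b\partial_{x_2}$, the form $\beta^2f\in\Sy^2\Span{u,v}$ is a square, is quadratic in $(a,b)$, and is not constant up to scalars. After a linear change of $u,v$, it equals $2(au+bv)^2$. Thus
\[
f=Q^2+x_1H_1+x_2H_2+K\;,\qquad Q=x_1u+x_2v\;,\quad H_1,H_2,K\in\C[u,v]\;.
\]
By the claim, $au+bv$ divides $aH_1+bH_2$ for all $a,b$, that is, $vH_1=uH_2$. So $x_1H_1+x_2H_2$ is the product of $Q$ by a quadric in $u,v$. Completing the square, and adding to $x_1,x_2$ linear forms in $u,v$, we reduce to $f=Q^2+K$.

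Take a general $([\alpha],[\beta])\in I$. By a change of coordinates that preserves this expression of $f$, we can assume $\beta=\partial_{x_1}$, $\alpha(u)=0$ and $\alpha(v)=1$. Then
\[
\alpha f=2Q\cdot\alpha Q+\partial_vK\;,\qquad\beta\alpha f=2u\cdot\alpha Q\;,\qquad\alpha Q\in x_2+\Span{u,v}\;.
\]
Modulo $u$, the cubic $\alpha f$ has $v$ as a simple factor, so it is not a cube. Since $[\beta]$ is special, $\alpha f$ is a cube modulo $\alpha Q$, that is, $\partial_vK$ is a cube. As $[\beta]$ moves on $B$, we find that all polars of $K$ are cubes. They are then proportional, and $K$ is a fourth power.
\end{proof}

We can now conclude.

\begin{proposition}\label{Main4}
Every quartic in four variables has rank at most $12$. Hence $\rk(4,4)=12$.
\end{proposition}
\begin{proof}
If $f$ is not concise, then $\rk f\le7$. Otherwise $\alpha^2f$ has rank four for general $\alpha$, by (D). Having a special point, or being of type (i), (ii) or (iii), are constructible conditions. By Lemma~\ref{Types}, one of them holds for the general polar of $f$. So one of Propositions~\ref{Moving}, \ref{Split} and~\ref{Twisted} applies. Example~\ref{Twelve} shows that the bound is attained.
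\end{proof}

\section{Maximum Rank for Cubic Threefolds}\label{Cubics}

The remainders will now be cubic surfaces, and the following statement replaces Lemma~\ref{Ternary} (cf.\ \cite[\S97]{S}).

\begin{lemma}\label{Surface}
A cubic $g$ in four variables without unodes has rank at most six.
\end{lemma}
\begin{proof}
In cases (i) and (ii) of Lemma~\ref{Types} this follows from (B), and in case (iii) from (A). It remains to consider a special point $[\beta]$, with $\beta g=uw$ and $g$ congruent to a cube modulo $u$. Choose $x$ with $\beta(x)=1$, and a basis $u,w,y$ of $\beta^\perp$ such that this cube is a multiple of $w^3$ or of $y^3$. Absorbing into $x$ the monomials divisible by $uw$, we get
\[
g=xuw+aw^3+b(u,y)\;,\qquad a\in\C\;.
\]
Since $[\partial_y]$ is not a unode, $u^2$ does not divide $b$. So $b+tu^3$ has distinct roots for general $t$, and has rank two. By (B), $xuw+aw^3-tu^3$ has rank at most four.
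\end{proof}

From now on $\dim V=5$ and $f\in S_3$ is concise. Note that
\begin{equation}\label{Plane}
\rk f\le9\quad\text{if }f\in(u,v)^2\text{ for some }u,v\in V\;,
\end{equation}
because such an $f$ belongs to $u^2V+v^2V+(u+v)^2V$.

\begin{lemma}\label{Unode}
If $f$ has a unode, then $\rk f\le9$.
\end{lemma}
\begin{proof}
In a suitable basis $x,z,w_1,w_2,w_3$ we have $f=xz^2+zq+r$, with $q,r\in\C[w_1,w_2,w_3]$. For each $l\in W:=\Span{z,w_1,w_2,w_3}$,
\[
f=(x-l)z^2+g_l\;,\qquad g_l:=lz^2+zq+r\;.
\]
The first summand has rank three. By Lemma~\ref{Surface}, we may assume that every $g_l$ has a unode $[\gamma]\in\Ps W^\ast$.

If $\gamma(z)\ne0$, the map $l\mapsto\gamma^2(lz^2)$ is injective, so $[\gamma]$ is a unode for at most one $l$. Such points account for a subset of $W$ of dimension at most three. If $\gamma(z)=0$, the conditions imply that $\gamma^2r=0$ and that $\gamma r+z\gamma q+\gamma(l)z^2$ is a square. Here $\gamma r\ne0$, since otherwise $\gamma q=0$ too, and $f$ would not be concise. Hence $\gamma r=m^2\ne0$, $\gamma q\in\Span m$, and $\gamma(l)$ is determined by $\gamma$. So $[\gamma]$ accounts for at most an affine hyperplane of $W$, and there must be infinitely many such points.

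The plane cubic $r$ therefore has infinitely many points of multiplicity exactly two, and we may assume $r=w_1^2w_2$. Then $\gamma q\in\Span{w_1}$ for infinitely many, hence for all, points $[\gamma]$ of the double line. Thus $w_1$ divides $q$, and \eqref{Plane} applies with $z,w_1$.
\end{proof}

\begin{proposition}\label{Frames}
If $\rk(\alpha f)\le3$ and $\alpha^2f\ne0$ for some $\alpha\in V^\ast$, then $\rk f\le9$.
\end{proposition}
\begin{proof}
Let $U\subset V$ be the smallest subspace with $\alpha f\in\Sy^2U$. The functional $\alpha$ is not zero on $U$, so a general diagonalization $\alpha f=\sum_il_i^2$, with the $l_i$ a basis of $U$, has $\alpha(l_i)\ne0$ for all $i$. If $\dim U\le2$, then \eqref{Int} gives $\rk f\le2+7$.

Let $\dim U=3$, and set $\Lambda:=U\cap\alpha^\perp$ and $F:=\sum_il_i^3/(3\alpha(l_i))$. The diagonalizations depend on three parameters. The cubic $F$ determines the $l_i$ up to finitely many choices, because its Hessian is a multiple of $l_1l_2l_3$. Hence, at a general diagonalization, the derivatives $F'$ span a space $T$ of dimension three. Since $\alpha F=\alpha f$ is constant, $T$ is a hyperplane of $\Sy^3\Lambda$.

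Let $\lambda_1,\lambda_2,\lambda_3\in U^\ast$ be the dual basis. The product $\lambda_1\lambda_2\lambda_3$ annihilates $\sum_il_i^2U$, which contains $T$. Its restriction to $\Lambda$ has three distinct roots, since all the coefficients of $\alpha|_U=\sum_i\alpha(l_i)\lambda_i$ are nonzero. Therefore no nonzero cube in $\Sy^3\Lambda^\ast$ annihilates $T$.

If some remainder $f-F\in\Sy^3\alpha^\perp$ has no unodes, then $\rk f\le3+6$. Otherwise, let $\beta\in(\alpha^\perp)^\ast$ give a unode of the general remainder. By Lemma~\ref{Var}, $\beta^3$ annihilates $T$, so $\beta$ vanishes on $\Lambda$. We can thus extend $\beta$ to $V=U+\alpha^\perp$ by setting it equal to zero on $U$. Then $\beta F=0$, so $[\beta]$ is a unode of $f$, and Lemma~\ref{Unode} applies.
\end{proof}

Two kinds of cubics will require an explicit formula. Let $E_k$ be the coefficient of $\tau^k$ in $(x_0+\tau x_1+\cdots+\tau^4x_4)^3$, a polynomial of degree $12$ in $\tau$:
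\begin{align*}
E_5&=6x_0x_1x_4+6x_0x_2x_3+3x_1^2x_3+3x_1x_2^2\;,\\
E_6&=6x_0x_2x_4+6x_1x_2x_3+3x_0x_3^2+3x_1^2x_4+x_2^3\;.
\end{align*}
Averaging over the eighth and the seventh roots of unity, respectively, shows that $\rk E_5\le8$ and $\rk E_6\le7$. In both cases the first four monomials have linearly independent exponent vectors. So they can be given arbitrary nonzero coefficients by rescaling the variables.

\begin{proposition}\label{Main3}
Every cubic in five variables has rank at most $9$. Hence $\rk(5,3)=9$.
\end{proposition}
\begin{proof}
The form $x_0^2y_0-(x_0+x_1)^2y_1+x_1^2y_2$ has rank nine by \cite{BB}, so only the upper bound is needed. By (B) we may assume that $f$ is concise. Quadrics of rank at most three have codimension three in $\Ps S_2$, so the four-dimensional system of polars contains a curve of them. By Proposition~\ref{Frames}, we may assume that $\alpha^2f=0$ along this curve. Thus the threefold $f=0$ is singular along an irreducible curve $B$, and contains all its chords. We distinguish cases according to the span of $B$.

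\emph{$B$ spans $\Ps^4$.} A general hyperplane section is a cubic surface, singular at $\deg B$ points in linearly general position. There cannot be five such points: a cubic singular at the four coordinate points is a combination of squarefree monomials, and it is singular at $(1,1,1,1)$ only if it is zero. Hence $B$ is a rational normal quartic. Then $f$ is the equation
\[
x_0x_2x_4+2x_1x_2x_3-x_0x_3^2-x_1^2x_4-x_2^3
\]
of its secant variety. After rescaling, it differs from $E_6$ by a cube, so $\rk f\le8$.

\emph{$B$ spans a hyperplane $u=0$.} The chords are dense in it, so $f=uq$. By conciseness, there is $\alpha\in u^\perp$ with $\alpha^2q\ne0$. Proposition~\ref{Frames} applies to $\alpha f=u\cdot\alpha q$.

\emph{$B$ spans a plane $u=v=0$.} Then $f\equiv uq_1+vq_2$ modulo $(u,v)^2$, where $q_1,q_2\in\C[x_0,x_1,x_2]$ vanish on $B$. By \eqref{Plane} we may assume that they are not both zero. Then $B$ is a smooth conic $q=0$ and, after a linear change of $u,v$,
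\[
f=uq+u^2l_1+uvl_2+v^2l_3+c(u,v)\;,\qquad l_i\in\Span{x_0,x_1,x_2}\;.
\]
Since $q$ is nondegenerate, adding multiples of $v$ to the $x_i$ removes $l_2$. Now $\partial_vf=2vl_3+\partial_vc$ has rank at most three. If $\partial_v^2f\ne0$, Proposition~\ref{Frames} applies. Otherwise $\partial_vf\in\Span{u^2}$, and Lemma~\ref{Unode} applies.

\emph{$B$ is a line.} Then $f=x_4q+x_3\tilde q+c$, with $q,\tilde q,c\in\C[x_0,x_1,x_2]$; we write $\partial_i$ for $\partial_{x_i}$. By Lemma~\ref{Unode} we may assume that the pencil $\Span{q,\tilde q}$ contains no double line. It has a singular member, which we take to be $q=x_0x_1$.

Suppose that this can be done in such a way that $\tilde q$ does not vanish at the vertex of $q$. Changing $x_2$, we get $\tilde q=x_2^2+n(x_0,x_1)$. For $\alpha=\partial_2+s\partial_4$,
\[
\alpha f=2x_2x_3+\partial_2c+sx_0x_1\;,\qquad\alpha^2f=2x_3+\partial_2^2c\ne0\;.
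\]
Choose $s$ such that $\partial_2c+sx_0x_1$ is a square modulo $x_2$. Then $\rk(\alpha f)\le3$, and Proposition~\ref{Frames} applies.

Otherwise the vertex of every singular member is a base point of the pencil. So $\tilde q=x_2m+n$ with $m,n\in\C[x_0,x_1]$, and $m\ne0$ because a pencil of binary quadrics contains a square. If $m$ did not divide $q$, some $\tilde q+sq$ would be divisible by $m$, and $q$ would not vanish at its vertex. Hence we may assume $m=x_0$. Changing $x_2$, and absorbing multiples of $q$ and $\tilde q$ into $x_4$ and $x_3$, we arrive at
\[
f=x_0x_1x_4+x_3(x_0x_2+\varepsilon x_1^2)+\kappa x_0^3+b(x_1,x_2)\;,\qquad\varepsilon,\kappa\in\C\;.
\]
For $\alpha=\partial_2+s\partial_3$,
\[
\alpha f=x_0(x_3+sx_2)+(\partial_2b+s\varepsilon x_1^2)\;,\qquad\alpha^2f=2sx_0+\partial_2^2b\;.
\]
So Proposition~\ref{Frames} applies as soon as $\partial_2b+s\varepsilon x_1^2$ is a square and $s$, $\partial_2^2b$ are not both zero.

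If $\varepsilon=0$, a linear change of $x_1,x_2$, compensated by one of $x_4,x_3$, makes $\partial_2b$ a square, and we take $s=1$. Let $\varepsilon\ne0$. If $x_2^3$ occurs in $b$, a suitable $s$ exists. If $\partial_2^2b=0$, every $s\ne0$ is suitable. In the remaining case, adding a multiple of $x_1$ to $x_2$ gives $b=ax_1x_2^2+ex_1^3$ with $a\ne0$. This changes $\tilde q$ by a multiple of $q$, which is absorbed into $x_4$. The term $ex_1^3$ can be absorbed as well, since $\varepsilon x_1^3=x_1\tilde q-x_2q$. Thus
\[
f=x_0x_1x_4+x_0x_2x_3+\varepsilon x_1^2x_3+ax_1x_2^2+\kappa x_0^3\;.
\]
After rescaling, $f$ differs from $E_5$ by a cube, and $\rk f\le9$.
\end{proof}

\begin{remark}
For fixed $n,d,r$, the equality $\rk(n,d)=r$ is a first order statement about the ground field. Propositions~\ref{Main4} and~\ref{Main3} therefore hold over every algebraically closed field of characteristic zero.
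\end{remark}

\end{document}
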